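\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\xhdr}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\reg}{\mathrm{Reg}}
\newcommand{\ov}{\mathtt{over}}
\newcommand{\un}{\mathtt{under}}
\newcommand{\ind}{\mathbf{1}}

\title{Minimax-Optimal Exploration with Selective Data Disclosure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A platform shows each of $T$ myopic agents the outcomes of her predecessors in a partial order fixed ex ante, and she then picks one of $K$ actions. Immorlica, Mao, Slivkins and Wu showed that such a platform can match the regret of multi-armed bandits up to a factor that is polylogarithmic in $T$ and exponential in $K$. We remove both losses. A randomized order attains regret $O(\sqrt{KT})+2^{O(K)}$. For any fixed $\delta>0$, it can simultaneously attain regret $O(K^\delta\sum_a \log T/\Delta_a)+2^{O(K)}\log T$, where $\Delta_a$ are the gaps of the suboptimal actions. We prove that additive terms of these forms are unavoidable. A deterministic order attains the optimal dependence on $T$ and the gap, with a factor polynomial in $K$. The agents' confidence intervals may be wider than in prior work by any constant factor.
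\end{abstract}

\section{Introduction}

Consumers on an online platform read the reviews left by earlier consumers and then leave their own. Each of them picks whatever looks best at the moment. If all reviews are shown to everyone, a good product with a few unlucky ratings may never be tried again. A platform that wants to learn must therefore decide who gets to see which reviews.

\citet{IMSW} proposed a transparent way to do so. The platform fixes a partial order on the arrivals in advance, and each consumer sees the choices and ratings of her predecessors. Consumers act as frequentists, with behavioral biases limited by a confidence interval. The main theorem of that paper gives regret $O_K(\min(1/\Delta,\sqrt T)\cdot\mathrm{polylog}(T))$, for $T$ consumers and $K$ alternatives, where $\Delta$ is the gap between the two best alternatives. The hidden factor is exponential in $K$. A planner who dictates the choices achieves $O(\sqrt{KT})$ and $O(K\log T/\Delta)$. This leaves open how much of the difference is caused by incentives.

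We show that in the worst case, up to a constant factor, incentives only cost an additive term. Our main policy has regret $O(\sqrt{KT})+2^{O(K)}$, and no order-based policy can avoid a term exponential in $K$. The same policy matches the planner's gap-dependent rate up to an arbitrarily small power of $K$, plus $2^{O(K)}\log T$. The latter term is necessary as well.

Our constructions rest on three design ideas. The first is a \emph{pyramid}. In prior work, every level of the order must succeed with probability $1-1/\mathrm{poly}(T)$, which is the source of the extra logarithms. We use cells that may fail with constant probability, arranged so that a failed cell is covered by its neighbor. The second idea is to use \emph{full-disclosure paths at every level}. In prior work, an alternative is guaranteed to be explored when it is lucky and all others are unlucky, an exponentially rare event. Along a path, overrated alternatives are tried and corrected, so it suffices for the best alternative to be lucky. These two ideas yield a deterministic policy with the optimal dependence on $T$ and $\Delta$, and a factor polynomial in $K$.

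The third idea is to attach \emph{reserves} to the paths. These are consumers who see the same data as someone on a path, and whose ratings are released gradually to later levels. Reserves supply fresh randomness, and lead to the optimal factor of $\sqrt K$. Here the platform decides by a lottery which of several consecutive consumers continues the path.

\xhdr{Map of the paper.}
Section~\ref{sec:related} discusses related work, and Section~\ref{sec:model} sets up the model. Sections~\ref{sec:det} and~\ref{sec:main} present the two policies, and Section~\ref{sec:lb} the lower bound. The proofs are in the appendices.

\section{Related work}\label{sec:related}

Incentivized exploration originates with \citet{Kremer} and \citet{Che}. Most of this literature concerns Bayesian agents who receive direct recommendations. In that model, \citet{MSS} obtain the bandit regret rates up to a prior-dependent factor. \citet{SS} show that for independent priors the loss in Bayesian regret can be made additive. Our results give an analogous conclusion for worst-case regret under order-based disclosure. Other relaxations of the common-prior model are studied by \citet{CCS} and \citet{RBR}.

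The closest work is \citet{IMSW}, whose bounds are, to our knowledge, the best previously known for order-based policies. We take from it the model, the parallel focus groups that collect the first samples, and the idea that anti-concentration of the data at one level can drive exploration at the next. Like their policies, ours resemble batched bandit algorithms \citep{Perchet}.

A full-disclosure path runs the greedy algorithm. \citet{BHSS} analyze its failures by combining anti-concentration with maximal inequalities, and \citet{Bayati} use random-walk arguments to show that it discards inferior arms quickly when arms are plentiful. Our analysis of a single path is in the same spirit. Subsampling as a source of exploration appears in \citet{Baransi} and \citet{Baudry}, where the subsamples are chosen adaptively and need not be transitive.

The pyramid is a form of oriented percolation, or of Stavskaya's automaton, and we analyze it by the classical contour argument \citep{Toom,Durrett}. We also use the method of mixtures for self-normalized sums \citep{dlP} and the correlation inequality of \citet{Harris}.

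\section{The model and our approach}\label{sec:model}

We use the model of \citet{IMSW}. There are $K\ge2$ arms and $T\ge2$ agents. Agent $t$ receives a message, chooses an arm $a_t$, and collects an independent Bernoulli reward $r_t$ with mean $\mu_{a_t}$. The means are unknown and lie in $[\frac13,\frac23]$.

\subsection{Objective: regret}

For the analysis, let arm $1$ be a best arm, and put
\[
\Delta_a=\mu_1-\mu_a,\qquad \Delta=\min_{a\ne1}\Delta_a,\qquad G=\sum_{a\ne1}1/\Delta_a\le K/\Delta,
\]
with $G=\infty$ if $\Delta=0$. Regret is $\reg(T)=\sum_{t\le T}\E[\Delta_{a_t}]$. Without incentives, the minimax regret is $\Theta(\min(T,\sqrt{KT}))$ \citep{EXP3,AB}, and the optimal asymptotic rate on a given instance is $\Theta(G\log T)$ \citep{LR}.

\subsection{Disclosure policies: order-based}

An \emph{order-based policy} chooses sets $S_t\subseteq\{1,\dots,t-1\}$ before round $1$, such that $s\in S_t$ implies $S_s\subseteq S_t$. The choice may be randomized. The message to agent $t$ is the subhistory $\{(s,a_s,r_s):s\in S_t\}$, and we say that she \emph{sees} $S_t$.

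A set $V$ of agents is \emph{closed} if $S_t\subseteq V$ for all $t\in V$. A \emph{path from $V$} is a sequence of agents each of whom sees exactly the closed set $V$ and her predecessors in the sequence.

\subsection{Agents' behavior: frequentist, with wide intervals}

Agent $t$ forms estimates $\hat\mu_{t,a}\in[0,1]$ and picks an arm with the largest estimate. Her estimates and tie-breaking are functions of $t$, her message, and independent private randomness. These functions are unknown to the platform. Let $N_{t,a}$ and $\bar\mu_{t,a}$ be the number of pulls and the average reward of arm $a$ in her message.

\begin{assumption}\label{ass}
For a known integer $C\ge1$ and all $t,a$, we have $|\hat\mu_{t,a}-\bar\mu_{t,a}|\le C/\sqrt{N_{t,a}}$ if $N_{t,a}\ge1$, and $\hat\mu_{t,a}\ge\frac13$ if $N_{t,a}=0$.
\end{assumption}

\citet{IMSW} require the first inequality with $C=\frac1{16}$, once $N_{t,a}$ reaches a constant $N_{\mathtt{est}}$. Their assumption implies ours with $C=\lceil\sqrt{N_{\mathtt{est}}}\rceil$. Throughout, constants in $O(\cdot)$ depend only on $C$, unless a subscript says otherwise.

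\subsection{Our approach: a pyramid}\label{sec:pyramid}

Both policies place the agents in \emph{cells} $(\ell,x)$, where $0\le\ell\le L$ is the \emph{level} and $0\le x\le L-\ell$. For $\ell\ge1$, the \emph{children} of $(\ell,x)$ are $(\ell-1,x)$ and $(\ell-1,x+1)$. Write $u\prec v$ if $u$ is a strict descendant of $v$. For $u\preceq v$, the \emph{distance} $j(u,v)$ is the difference of the levels. Each cell has at most $j+1$ descendants and at most $j+1$ ancestors at distance $j$. Cells are filled one at a time, from the bottom level up, until the $T$ agents run out.

A cell consists of $g$ \emph{groups}. Each group $c$ has an \emph{input} $A_c$: the set of lower-level agents \emph{addressed} to it. Inputs are mutually disjoint, and empty at level $0$. Each cell $v$ has a \emph{record} $D_v$, which includes the inputs of all its groups. Every agent of a group $c$ in cell $v$ sees
\[
V_c=O_v\cup A_c,\qquad\text{where } O_v=\textstyle\bigcup_{u\prec v}D_u .
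\]
Thus the groups of a cell share the old data $O_v$, and differ in their inputs.

Each construction specifies a parameter $w$, and then uses
\begin{equation}\label{eq:common}
\lambda=10C^2K,\qquad \Lambda=60\ln w,\qquad g=\lceil4\Lambda/p\rceil,
\end{equation}
where $p=p(C)>0$ is the anti-concentration constant from Lemma~\ref{lem:tape}.

\section{A simple deterministic policy}\label{sec:det}

Our first policy is built from parallel paths. Suppose that a group sees about $M$ samples of the best arm, and that their average is a few standard deviations too high. Then a path of length $\mathrm{poly}(K)\cdot M$ is likely to collect $M$ more samples of this arm. Many such paths multiply the number of samples. Since $M$ is not known in advance, we use several path lengths.

Let $Q=2^q$ be the smallest power of two with $Q\ge c_0K^3$, for a large enough constant $c_0=c_0(C)$. Put $w=Q^2$ and $Q_\ell=2^{q_\ell}$, where
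\[
q_1=q+3\lambda,\quad q_{\ell+1}=\max(q,\lceil3q_\ell/4\rceil),\qquad n_1=Q\lambda,\quad n_{\ell+1}=Q_\ell^2\,n_\ell .
\]
Let $\mathcal M_\ell=\{n_\ell,2n_\ell,4n_\ell,\dots,Q_\ell n_\ell\}$, and let $L\ge1$ be minimal with $n_L\ge T$.

\begin{construction}[Path policy]
Each group $c$ addresses one \emph{bundle} of paths from $V_c$ to each group of each parent cell. A bundle from level $0$ consists of $2n_13^\lambda$ paths of length $\lambda$. A bundle from level $\ell\ge1$ consists of $4n_{\ell+1}/M$ paths of length $\lceil Q_\ell^{2/3}\rceil M$, for each $M\in\mathcal M_\ell$. The record $D_v$ is the union of the inputs of the groups in $v$.
\end{construction}

This policy is order-based. Indeed, $V_c$ is a union of whole paths, each of which starts from a subset of $O_v$. Level $L-1$ alone has room for $T$ agents.

\begin{theorem}\label{thm:det}
The path policy achieves regret
\[
\reg(T)\le K^{O(1)}\cdot\min\Big(\sqrt T,\ \frac{\log T}{\Delta}\Big)+2^{O(K)}\log T .
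\]
\end{theorem}

\begin{remark}
For constant $K$, both rates match the bandit lower bounds up to constant factors. The order is deterministic, so the theorem holds even if the agents' biases are chosen with full knowledge of it.
\end{remark}

The proof, in Appendix~\ref{app:det}, goes as follows. Call a cell \emph{good} if one of its groups sees enough samples of the best arm and overrates it. A cell with a good child is good with high constant probability. By a contour argument, $r$ adjacent cells are then all bad with probability exponentially small in $r$. An agent sees $j+1$ adjacent cells $j$ levels below her, so she is unlikely to underestimate the best arm by much. The only logarithm in the bound is the width of the pyramid. It disappears from the worst-case rate, which is dominated by the narrow top levels.

\section{Minimax regret with combs and reserves}\label{sec:main}

The path policy loses powers of $K$ for two reasons. First, a path stops pulling the best arm when this arm starts to look worse. Its data are therefore skewed, and we pool $\mathrm{poly}(K)$ paths to recover anti-concentration. Second, the best arm may receive up to $K$ times its share of samples at one level. Its estimate then fluctuates too little to beat the other arms, and it may be ignored until they catch up. We address the two issues in turn.

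\xhdr{Combs.}
We replace each agent on a path with a \emph{row} of agents who all receive the same message. A random one of them continues the path, and the others are \emph{leaves}. The leaves pull each arm in the same proportion as the path does. Their rewards have no effect on the path, so they are not skewed.

\xhdr{Reserves.}
We split the leaves among the next $O(\log K)$ levels, in portions that grow geometrically with the distance. Each portion outweighs all that was released before it. So the estimate of the best arm keeps fluctuating even while nobody pulls this arm.

\medskip
The policy has one integer parameter $B\ge B_0$, where $B_0=B_0(C)$ is a large enough constant. Put
\begin{gather*}
w=B^3,\qquad \rho=\lceil256g\Lambda\rceil,\qquad s_\ell=B^{\ell+10}\lambda3^\lambda,\\
L_0=\lceil\log_Bs_0\rceil,\qquad J=\lceil2\log_BK\rceil+18 .
\end{gather*}
Let $L\ge0$ be minimal with $s_L\ge T$. A cell $u$ at level $k$ \emph{supplies} each cell $v\succ u$ whose level is at most $\max(k,L_0)+J$.

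\begin{construction}[Comb policy]
A group $c$ in a cell $u$ at level $k$ consists of $s_k$ rows. Each row has one \emph{spine seat}. For each cell $v$ supplied by $u$ and each group $c'$ of $v$, the row also has $w\rho^{j(u,v)}$ \emph{leaf seats} addressed to $c'$. A row is filled by consecutive agents, who are seated by an independent uniformly random permutation.

All agents in a row see $V_c$ and the spine agents of the earlier rows of $c$. At level $0$, the rows are cut into segments of $\lambda$ rows, and an agent only sees the earlier spine agents of her own segment. The record $D_v$ is the union of the inputs and the spines of the groups in $v$.
\end{construction}

This policy is order-based as well. An agent in $V_c$, for a group $c$ of $v$, lies in some cell $u\prec v$, and she sees a subset of $O_u\cup D_u\subseteq O_v$.

\begin{theorem}\label{thm:main}
Let $\delta_B=2\log_B(2\rho)=O(\log\log B/\log B)$. The comb policy achieves regret
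\[
\reg(T)\le B^{O(1)}\Big(\min\big(\sqrt{KT},\ K^{\delta_B}\,G\log T\big)+2^{O(K)}\log T\Big).
\]
In particular, for every $\delta>0$ there is an order-based policy that satisfies, on all instances, both
\[
\reg(T)\le O_\delta\big(\sqrt{KT}+2^{O(K)}\big)
\quad\text{and}\quad
\reg(T)\le O_\delta\Big(K^\delta\sum_{a\ne1}\frac{\log T}{\Delta_a}+2^{O(K)}\log T\Big).
\]
\end{theorem}

The second statement follows from the first by fixing $B$ and using $y\ln T\le4yT^{1/4}\le\sqrt T+4y^2$. The first is proved in Appendix~\ref{app:main}.

\begin{remark}
For large $K$, the choice $\log B\approx\sqrt{\log K\log\log K}$ reduces the factor in front of $G\log T$ to $\exp(O(\sqrt{\log K\log\log K}))=K^{o(1)}$.
\end{remark}

\begin{remark}[Role of the lottery]
The proof only needs that, given the past, the occupants of all seats in a row choose arms with the same distribution. Random seating ensures this because an agent's response depends on her round and message, and not on who will see her later. If all agents use the same rule, or draw their rules independently from one distribution, then any fixed seating works. The theorem does not cover biases that are tailored to the realized seating.
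\end{remark}

\begin{remark}[Size of the subhistories]
Under either policy, with $B$ constant, $|S_t|+1=\Omega_K(t/\log T)$. Indeed, an agent at level $\ell\ge1$ sees an $\Omega_K(1)$ fraction of a child cell, cell sizes grow geometrically up to $O_K(1)$ factors, and each level has $O(\log T)$ cells.
\end{remark}

\section{The additive term is necessary}\label{sec:lb}

An agent who is pessimistic about an untried arm picks it only if all other arms look bad, which is exponentially unlikely in $K$. The platform must arrange enough attempts for this to happen with probability close to $1$.

\begin{theorem}\label{thm:lb}
Let $K\ge100$, $\mu_1=\frac23$, and $\mu_a=\frac12$ for $a\ne1$. Suppose the agents use sample averages, and estimate an unsampled arm $a$ by $\frac13$ if $a=1$ and by $\frac12$ otherwise. Then every order-based policy, deterministic or randomized, has
\[
\reg(T)\ge\frac{\kappa}{24}\ln\Big(1+\frac T\kappa\Big),\qquad\text{where }\kappa=e^{(K-1)/36}.
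\]
\end{theorem}

These agents satisfy the assumption of \citet{IMSW}, and the instance has $G<6K$. So a term $2^{\Theta(K)}\log T$ is needed in Theorems~\ref{thm:det} and~\ref{thm:main}. The proof is in Appendix~\ref{app:lb}. Together with Theorem~\ref{thm:main} and the bandit lower bound, this determines the worst-case regret up to constants and the base of the exponent.

\begin{corollary}
There are constants $c_1,c_2>0$ such that the minimax regret of order-based policies, over all instances and all behaviors that satisfy Assumption~\ref{ass}, lies between
\[
\Omega\big(\min(T,\sqrt{KT}+2^{c_1K})\big)\quad\text{and}\quad O\big(\min(T,\sqrt{KT}+2^{c_2K})\big).
\]
\end{corollary}

\section{Conclusions}

After an unavoidable start-up cost, a disclosure order fixed in advance lets myopic agents learn at the minimax rate of a central planner. Two questions remain open. We do not know whether the factor $K^{o(1)}$ in the gap-dependent bound can be replaced by a constant; in our construction it pays for the reserves. We also do not know whether a deterministic order can attain the rate $\sqrt{KT}$ when the biases are tailored to that order. There, Theorem~\ref{thm:det} only gives $K^{O(1)}\sqrt T$.

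\appendix

\section{Additional preliminaries}\label{app:prelims}

We fill the whole pyramid by adding fictitious agents after round $T$. This can only increase regret. For a set $D$ of agents, let $N(D)$ be the number of pulls of arm $1$ in $D$, and let
\[
X_a(D)=\sum_{t\in D:\,a_t=a}(r_t-\mu_a),\qquad \|X(D)\|^2=\sum_aX_a(D)^2 .
\]
For $n>0$, with the convention $1/0=\infty$, define
\[
H(n)=\sum_a\min(n,\Delta_a^{-2}),\qquad \psi(n)=\min\big(n^{-1/2},\,n^{-2}\Delta^{-3}\big).
\]
The function $H$ is continuous and strictly increasing. It satisfies $n\le H(n)\le Kn$, and $H(yn)\le yH(n)$ for $y\ge1$.

\subsection{Concentration and anti-concentration}

We may expose the process in any order in which an agent's choice comes after her message, and her reward comes after her choice. A \emph{tape} for arm $a$ is an i.i.d.\ sequence from which successively exposed rewards of this arm are read. We write $Y_k$ for the sum of its first $k$ entries minus $k\mu_a$.

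\begin{lemma}\label{lem:tape}
\emph{(a)} For $n,x>0$, we have $\Pr[\exists k\ge n: Y_k\ge xk]\le e^{-2nx^2}$, and likewise for $-Y_k$.

\emph{(b)} There are $p,n_*>0$, depending only on $C$, such that for all real $n\ge n_*$,
\[
\Pr\big[Y_k\ge11C\sqrt n\ \text{ for all integers }k\in[n/4,4n]\big]\ge p .
\]
\end{lemma}

\begin{proof}
By Hoeffding's lemma, $\exp(4xY_k-2x^2k)$ is a supermartingale. Its maximal inequality gives (a). The variance of a reward lies in $[\frac29,\frac14]$. So by the Berry--Esseen theorem, for large $n$ we have $Y_{\lceil n/4\rceil}\ge(11C+2)\sqrt n$ with probability at least a positive constant. By Kolmogorov's inequality, with probability at least $\frac34$ the sum then moves by less than $2\sqrt n$ during the next $4n$ steps.
\end{proof}

\begin{lemma}\label{lem:mix}
Suppose a fixed number of rewards are exposed one at a time, and let $D$ be the corresponding set of agents. For $z,\nu>0$, conditionally on the past,
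\[
\Pr\big[\|X(D)\|^2>z|D|\big]\le2e^{-z},\qquad
\Pr\Big[\frac{2X_1(D)^2}{\nu+N(D)}>z+\frac12\ln\Big(1+\frac{N(D)}\nu\Big)\Big]\le e^{-z}.
\]
\end{lemma}

\begin{proof}
Let $N_a$ count the pulls of $a$ in $D$. Hoeffding's lemma gives $\E\exp\sum_a(\theta_aX_a-\theta_a^2N_a/8)\le1$ for all $\theta\in\mathbb R^K$. Fix a set $I$ of arms. Average over independent centered Gaussians $\theta_a$ of variance $4/\nu$ for $a\in I$, with $\theta_a=0$ otherwise. We get
\[
\E\exp\sum_{a\in I}\Big(\frac{2X_a^2}{\nu+N_a}-\frac12\ln\Big(1+\frac{N_a}\nu\Big)\Big)\le1 .
\]
Take $I=\{1\}$ for the second bound. Taking all arms and $\nu=|D|$ gives $\E\exp(\|X\|^2/|D|)\le e^{1/2}$, hence the first bound.
\end{proof}

\subsection{Exploration along a path}

The first lemma is the focus-group argument of \citet{IMSW}.

\begin{lemma}\label{lem:seed}
A path of length $\lambda$ from the empty set pulls arm $1$ with probability at least $3^{-\lambda}$.
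\end{lemma}

\begin{proof}
With probability at least $3^{-\lambda}$, all rewards on the path are $0$. An arm with $9C^2+1$ pulls then has estimate below $\frac13$. So, while arm $1$ is untried, each other arm is pulled at most $10C^2$ times. This accounts for fewer than $\lambda$ rounds.
\end{proof}

\begin{lemma}\label{lem:path}
Condition on the outcomes in a closed set $V$. Suppose that for some $M\ge1$,
\[
N(V)\le M,\qquad X_1(V)\ge5C\sqrt M,\qquad s\ge16\|X(V)\|\sqrt{H(M)}+45C^2H(M).
\]
Then a path of length $s$ from $V$ pulls arm $1$ at least $M$ times with probability at least $\frac12$.
\end{lemma}

\begin{proof}
Use fresh tapes for the path. Let $x_a=\max(\Delta_a,M^{-1/2})\le1$, so that $\sum_ax_a^{-2}=H(M)$. Call a pull of $a$ by agent $t$ \emph{inflated} if $\hat\mu_{t,a}\ge\mu_a+x_a$. Suppose the $(k+1)$-st pull of $a$ on the path is inflated, where $k\ge2C^2/x_a^2+4|X_a(V)|/x_a$. Writing $n=N_{t,a}\ge k$, we have
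\[
Y_k\ge x_an-C\sqrt n-|X_a(V)|\ge\frac{x_an}2-\frac{C^2}{2x_a}-|X_a(V)|\ge\frac{x_ak}4 .
\]
This has probability at most $e^{-kx_a^2/8}$. So the expected number of inflated pulls of $a$ is at most $11C^2/x_a^2+4|X_a(V)|/x_a$. By the Cauchy--Schwarz and Markov inequalities, with probability at least $\frac34$ the total number of inflated pulls is at most
\[
44C^2H(M)+16\|X(V)\|\sqrt{H(M)}\le s-M .
\]

By Kolmogorov's inequality, with probability at least $\frac34$ the tape of arm $1$ has $Y_k\ge-\sqrt M$ for all $k\le M$. Suppose both events hold and arm $1$ is pulled fewer than $M$ times. Every agent $t$ on the path then has $1\le N_{t,1}\le2M$ and
\[
N_{t,1}(\hat\mu_{t,1}-\mu_1)\ge5C\sqrt M-\sqrt M-C\sqrt{2M}\ge2\sqrt M .
\]
Thus $\hat\mu_{t,1}\ge\mu_1+M^{-1/2}$, and every pull of another arm is inflated. There are more than $s-M$ such pulls, a contradiction.
\end{proof}

\subsection{Percolation in the pyramid}

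We will expose the process in \emph{stages}, one per cell, from the bottom level up. Each cell will be either \emph{good} or \emph{bad}.

\begin{lemma}\label{lem:perc}
Let $\Lambda\ge200$. For $u\preceq v$, let $E_{u,v}$ be an event determined by the end of stage $u$, whose probability given the earlier stages is at most $\exp(-\Lambda4^{j(u,v)}/2)$. Call $v$ \emph{faulty} if some $E_{u,v}$ occurs. Suppose that a non-faulty cell is good whenever it is at level $0$ or has a good child. Then any $r$ consecutive cells of a level are all bad with probability at most $e^{-\Lambda r/10}=w^{-6r}$.
\end{lemma}

\begin{proof}
Let $\theta=e^{-\Lambda/8}$. We claim that all cells in a given set $F$ are faulty with probability at most $(2\theta)^{|F|}$. Fix a choice of $u(v)\preceq v$ for each $v\in F$. For each $u$, the weights $2^{-j(u,v)-2}$, over $v\succeq u$, sum to at most $1$. So the probability that $E_{u,v}$ occurs for all $v$ with $u(v)=u$, given the stages before $u$, is at most
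\[
\min_v\exp(-\Lambda4^{j(u,v)}/2)\le\prod_v\exp(-\Lambda4^{j(u,v)}/2)^{2^{-j(u,v)-2}}=\prod_v\theta^{2^{j(u,v)}} .
\]
Multiply over $u$ and sum over the choices. The claim follows since $\sum_{j\ge0}(j+1)\theta^{2^j}\le2\theta$.

Consider walks on $\mathbb Z^2$ with three kinds of steps from a point $(\ell,x)$: \emph{down} to $(\ell-1,x)$, \emph{up} to $(\ell+1,x-1)$, and \emph{right} to $(\ell,x+1)$. A right step is allowed only if $(\ell,x)$ is a faulty cell. For every bad cell $(\ell,x)$ there is a walk from $(\ell,x)$ to $(\ell,x+1)$, by induction on $\ell$. If the cell is faulty, step right. Otherwise $\ell\ge1$ and both children are bad: step down, follow their two walks, and step up.

Hence $r$ consecutive bad cells yield a walk from $(\ell,x)$ to $(\ell,x+r)$. Erase its loops. If $h$ right steps remain, they start at $h$ distinct faulty cells, and there are $h-r$ up steps and $h-r$ down steps. There are at most $27^h$ such step sequences. So the probability in question is at most $\sum_{h\ge r}(54\theta)^h\le(108\theta)^r\le e^{-\Lambda r/10}$.
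\end{proof}

\subsection{Two sources of regret}

Let $U_t=\max(0,\mu_1-\hat\mu_{t,1})$, and define
\[
\ov_t=\Delta_{a_t}\ind\{\hat\mu_{t,a_t}\ge\mu_{a_t}+\Delta_{a_t}/2\},\qquad \un_t=U_t\ind\{U_t\ge\Delta/2\}.
\]
Since $\hat\mu_{t,a_t}\ge\hat\mu_{t,1}$, we have $\Delta_{a_t}\le\ov_t+2\,\un_t$. A \emph{chain} is a set of agents each of whom sees all the earlier ones.

\begin{lemma}\label{lem:over}
Fix the order. On a chain of $s$ agents, $\sum_t\E[\ov_t]=O(\min(G,\sqrt{Ks}))$.
\end{lemma}

\begin{proof}
The sets $S_t\cup\{t\}$ along the chain are closed and nested. Expose them in turn, with one tape per arm. Fix $a$ with $\Delta_a>0$, and let $k_a$ be the expected number of agents on the chain with $a_t=a$ and $\ov_t>0$. These agents have distinct values of $N_{t,a}$. A value $k\ge16C^2/\Delta_a^2$ can occur only if $Y_k\ge k\Delta_a/4$, which has probability at most $e^{-k\Delta_a^2/8}$. So $k_a=O(\Delta_a^{-2})$, and $\Delta_ak_a=O(\min(1/\Delta_a,\sqrt{k_a}))$. Finally, $\sum_a\sqrt{k_a}\le\sqrt{Ks}$.
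\end{proof}

\begin{lemma}\label{lem:under}
Let $w\ge2$, $k<\ell$, and $1\le n_k\le\dots\le n_\ell$ with $n_{i+1}\le wn_i$. Suppose
\begin{equation}\label{eq:tail}
\Pr[N_{t,1}<n_{\ell-j}]\le w^{-6(j-1)}\qquad\text{for }1\le j\le\ell-k .
\end{equation}
Then $\E[\un_t]\le w^{-6(\ell-k-1)}+O(w^5\psi(n_\ell))$.
\end{lemma}

\begin{proof}
Given the order, expose $S_t$ first, with a tape for arm $1$. If $N_{t,1}\ge n$, then
\[
U_t\le\xi(n):=C/\sqrt n+\sup_{i\ge n}|Y_i|/i .
\]
Lemma~\ref{lem:tape}(a) gives $\E[\xi(n)^8]=O(n^{-4})$. Partition the event $W=\{N_{t,1}\ge n_k\}$ according to the least $j\ge1$ with $N_{t,1}\ge n_{\ell-j}$. The $j$-th part has probability at most $w^{-6(j-2)}$. By Cauchy--Schwarz,
\[
\E[U_t^4\ind_W]\le\sum_{j\ge1}w^{-3(j-2)}\,O(w^{2j}n_\ell^{-2})=O(w^5n_\ell^{-2}).
\]
Now $\E[\un_t\ind_W]$ is at most $\E[U_t^4\ind_W]^{1/4}$, and also at most $8\Delta^{-3}\E[U_t^4\ind_W]$. Outside $W$, use $\un_t\le1$.
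\end{proof}

We will also use that any positive sequence with $n_{\ell+1}\ge4n_\ell$ satisfies
\begin{equation}\label{eq:sum}
\textstyle\sum_\ell H(n_\ell)\psi(n_\ell)=O(G).
\end{equation}
Indeed, an arm $a\ne1$ contributes at most $\sum_\ell\min(n_\ell^{1/2},\Delta_a^{-2}n_\ell^{-1/2})=O(1/\Delta_a)$. Arm $1$ contributes $\sum_\ell\min(n_\ell^{1/2},\Delta^{-3}n_\ell^{-1})=O(1/\Delta)$.

\section{The path policy (Theorem~\ref{thm:det})}\label{app:det}

\xhdr{Sizes.}
Let $v$ be a cell at level $\ell\ge1$. Its record consists of $2g^2$ bundles. A bundle has $2\lambda3^\lambda n_1$ agents if $\ell=1$, and $4(q_{\ell-1}+1)\lceil Q_{\ell-1}^{2/3}\rceil n_\ell$ agents otherwise. Recall that $Q_1=8^\lambda Q$, that $Q_\ell\ge Q_{\ell-1}^{3/4}$, and that $g,\Lambda=O(\log Q)$. So, for large $c_0$,
\begin{equation}\label{eq:detsize}
|D_v|\le\frac{Q_\ell n_\ell}{16\Lambda},\qquad\text{and each path in $D_v$ has length at most }2Q^{-1/3}n_\ell .
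\end{equation}
Since $Q_kn_k\le n_{k+1}/Q$, a cell $u\prec v$ at distance $j$ has $|D_u|\le Q^{-j}n_\ell/\Lambda$.

\xhdr{Good cells.}
At stage $v$ we expose all choices and rewards in $D_v$. Given the earlier stages, the paths in $D_v$ are independent. All cells at level $0$ are good. A cell at level $\ell\ge1$ is good if it has a group $c$ such that, for some $M\in\mathcal M_\ell$,
\begin{equation}\label{eq:detgood}
N(A_c)\ge n_\ell,\qquad N(V_c)\le M,\qquad X_1(V_c)\ge5C\sqrt M,\qquad\|X(V_c)\|^2\le Q_\ell n_\ell .
\end{equation}
Lemma~\ref{lem:path} then applies to the paths of $c$ that correspond to this $M$, because $H(M)\le KM$ and $Q_\ell^{2/3}\ge16\sqrt{Q_\ell K}+45C^2K$. So each bundle of $c$ pulls arm $1$ at least $2n_{\ell+1}$ times in expectation. By Lemma~\ref{lem:seed}, the same holds for every bundle from level $0$.

\xhdr{Faults.}
For $u\prec v$, let $E_{u,v}$ be the event $\|X(D_u)\|^2>\Lambda4^{j(u,v)}|D_u|$. By Lemma~\ref{lem:mix}, it obeys the bound required in Lemma~\ref{lem:perc}. Let $E_{v,v}$ be the event that $v$ has a good child, no $E_{u,v}$ with $u\prec v$ occurs, and $v$ is bad.

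To bound its probability, condition on a past in which the first two conditions hold. Let $\ell$ be the level of $v$. Then $|O_v|\le n_\ell$, and
\[
\|X(O_v)\|\le\sum_{j\ge1}(j+1)\sqrt{(4/Q)^jn_\ell}\le\sqrt{n_\ell}.
\]
Fix a group $c$ of $v$, and let $m$ be the conditional mean of $N(A_c)$. The good child ensures $m\ge2n_\ell$. By \eqref{eq:detsize}, the variance of $N(A_c)$ is at most $Q^{-1/3}m^2$. Expose $A_c$ with one fresh tape for arm $1$. Apply Chebyshev's inequality, Lemma~\ref{lem:tape}(b) and Lemma~\ref{lem:mix}. With probability at least $p-4Q^{-1/3}-2e^{-\Lambda}\ge p/2$, we have
\[
N(A_c)\in[m/2,\,3m/2],\qquad X_1(A_c)\ge11C\sqrt m,\qquad\|X(A_c)\|^2\le Q_\ell n_\ell/16 .
\]
Since $4m\le4|A_c|\le Q_\ell n_\ell$, there is $M\in\mathcal M_\ell\cap[2m,4m)$. Adding the bounds for $O_v$ gives \eqref{eq:detgood} for this $M$. The $g$ inputs are conditionally independent, so $E_{v,v}$ has probability at most $(1-p/2)^g\le e^{-\Lambda}$. Thus Lemma~\ref{lem:perc} applies.

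\xhdr{Wrapping up.}
Let $k$ be the first level with $q_k=q$. The $q_\ell$ decrease geometrically until then, so $\sum_{\ell\le k}q_\ell=O(K)$ and $n_{k+1}=2^{O(K)}$. A cell at level $\ell$ has at most $2g^2$ bundles, hence at most $Q_{\ell+1}n_{\ell+1}$ agents. As $L=O(\log T)$, levels $0,\dots,k$ contain $2^{O(K)}\log T$ agents. We may assume $L>k$, so that $n_L\le wT$.

A cell at level $\ell>k$ has $K^{O(1)}n_\ell$ agents, on $K^{O(1)}$ paths. Each of these agents sees the records of $j+1$ consecutive cells at level $\ell-j\ge k$. If one of them is good, then $N_{t,1}\ge n_{\ell-j}$. So \eqref{eq:tail} holds. By Lemma~\ref{lem:under}, the sum of $\E[\un_t]$ over levels $\ell>k$ is at most
\[
K^{O(1)}\sum_{\ell=k+1}^L(L-\ell+1)\,n_\ell\big(w^{-6(\ell-k-1)}+\psi(n_\ell)\big).
\]
The first summand contributes $2^{O(K)}\log T$. The second contributes $K^{O(1)}\sqrt T$, because $n_\ell\psi(n_\ell)\le\sqrt{n_\ell}$ and the $n_\ell$ grow geometrically. By \eqref{eq:sum}, it is also at most $K^{O(1)}G\log T$.

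Applying Lemma~\ref{lem:over} to each path bounds the sum of $\E[\ov_t]$ over these levels by $K^{O(1)}\sum_\ell(L-\ell+1)\sqrt{n_\ell}=K^{O(1)}\sqrt T$. For the gap-dependent bound, note that both parents of $(\ell,x)$ are children of $(\ell+2,x-1)$, whenever the latter cell exists. So every agent of that cell sees every agent of $(\ell,x)$. Hence the cells above level $k$ with a given value of $\ell+2x$ can be covered by $K^{O(1)}$ chains. There are at most $2L+1$ such values, and Lemma~\ref{lem:over} gives $K^{O(1)}G\log T$. Since $G\le K/\Delta$, the theorem follows. \qed

\section{The comb policy (Theorem~\ref{thm:main})}\label{app:main}

Note that $g,\Lambda=O(\log B)$ and $\rho=O(\log^2B)$. We take $B_0$ so large that each fixed product of these quantities that appears below is at most $B^{1/4}$.

\subsection{Setting up}

\xhdr{Targets.}
The following sequence depends on the instance, and is used only in the analysis:
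\[
n_0=B^6,\qquad n_\ell=\min\big(wn_{\ell-1},\,H^{-1}(s_\ell/B^4)\big).
\]
We have $H(n_0)\le KB^6\le s_0/B^4$. So $H(n_\ell)\le s_\ell/B^4$ for all $\ell$, and $H(Bn_{\ell-1})\le s_\ell/B^4$. By induction, $n_\ell\ge\min(w^\ell,s_\ell/(KB^4))$. Also, $w^\ell\ge s_\ell$ for $\ell\ge L_0$. Therefore
\begin{equation}\label{eq:targets}
Bn_{\ell-1}\le n_\ell\le wn_{\ell-1}\quad(\ell\ge1),\qquad n_\ell\ge s_\ell/(KB^4)\quad(\ell\ge L_0).
\end{equation}

\xhdr{Sizes.}
For a group $c$ in a cell $v$ at level $\ell$,
\begin{equation}\label{eq:sizes}
|A_c|\le\sum_{j\ge1}(j+1)\,gs_\ell B^{-j}\,w\rho^j\le\frac{ws_\ell}{2g\Lambda},\qquad\text{and so}\qquad|D_v|\le ws_\ell .
\end{equation}

\xhdr{Stages.}
At stage $u$ we first expose the rewards in the inputs of the groups of $u$. Then we go through the rows of $u$. For each row we expose the seating, the arms chosen by all its agents, and the reward of the spine agent. The reward of a leaf stays hidden until the stage of the cell to which she is addressed. This is legitimate because no agent of an earlier stage sees her. So the rewards exposed at stage $u$ are exactly those in $D_u$. Given the earlier stages, the $g$ groups of $u$, together with their input rewards, are independent.

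The choices of the agents in a row are independent of that row's seating. Hence, given everything exposed before the row, all its seats have the same distribution of the chosen arm. Let $f$ be the probability that this distribution assigns to arm $1$. Let $F_u$ be the sum of $f$ over all rows of $u$.

A \emph{block} of $u$ is either the set of all its spine seats, or the set of all its seats addressed to one particular group. The \emph{yield} $Z$ of a block is its number of pulls of arm $1$, divided by its number of seats per row. Each row adds to $Z$ a variable $y\in[0,1]$ with conditional mean $f$. Since $2^y\le1+y$ and $2^{-y}\le1-y/2$, we have $\E[2^Ze^{-F_u}]\le1$ and $\E[2^{-Z}e^{F_u/2}]\le1$, given the earlier stages. So, with conditional probability at least $1-2e^{-z}$,
\begin{equation}\label{eq:yield}
F_u/2-2z\le Z\le2F_u+2z .
\end{equation}

\subsection{Good cells and faults}

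Define
\[
M_v=w\sum_{u\prec v}\rho^{j(u,v)}F_u,\qquad\Phi_v=M_v+wF_v .
\]
Informally, $M_v$ is the number of pulls of arm $1$ that we expect in each input of $v$. A cell $v$ at level $\ell$ is \emph{good} if $\Phi_v\ge n_\ell$ and, in case $\ell\ge1$, also $N(D_v)\ge n_{\ell-1}$.

Let $u\prec v$, where $v$ is at level $\ell$. Put $j=j(u,v)$, $z=\Lambda4^j$ and $\nu=\rho^{-j}n_{\ell-1}$. Let $E_{u,v}$ be the event that one of the following fails:
\begin{itemize}
\item[(i)] \eqref{eq:yield} holds for the spine block of $u$, and for each block of $u$ addressed to a group in a cell $v'\preceq v$;
\item[(ii)] $2X_1(D_u)^2/(\nu+N(D_u))\le z+\frac12\ln(1+N(D_u)/\nu)$;
\item[(iii)] $\|X(D_u)\|^2\le z|D_u|$.
\end{itemize}
Item (i) involves at most $g(j+1)^2$ blocks. By Lemma~\ref{lem:mix}, the conditional probability of $E_{u,v}$ is at most $5g(j+1)^2e^{-z}\le e^{-z/2}$, as Lemma~\ref{lem:perc} requires.

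Call $v$ \emph{ready} if it has a good child and no $E_{u,v}$ with $u\prec v$ occurs. Both readiness and $M_v$ are determined before stage $v$. The next lemma says that in a ready cell the inputs outweigh the old data.

\begin{lemma}\label{lem:ready}
Let $v$ be a ready cell at level $\ell$, and let $M=M_v$. Then $M\ge\rho n_{\ell-1}$, and $N(A_c)\in[M/4,3M]$ for each group $c$ of $v$. If in addition $M<n_\ell$, then
\[
N(O_v)\le M,\qquad|X_1(O_v)|\le\sqrt M,\qquad\|X(O_v)\|\le\sqrt{ws_\ell}.
\]
\end{lemma}

\begin{proof}
A good child $v'$ gives $M\ge\rho\Phi_{v'}\ge\rho n_{\ell-1}$.

Next we bound two error terms. The additive errors in (i), weighted as in $M$, sum to
\[
\varepsilon:=\sum_{u\prec v}w\rho^{j(u,v)}\cdot2\Lambda4^{j(u,v)}\le4w\Lambda(8\rho)^\ell\le B^{\ell+4}\le n_{\ell-1}.
\]
Now consider the cells $u\prec v$ that do not supply $v$. They exist only if $\ell>L_0+J$, and their distance from $v$ exceeds $J$. Since $F_u$ is at most the number of rows of $u$, their total contribution to $M$ is at most
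\[
wgs_\ell\sum_{j>J}(j+1)(\rho/B)^j\le B^4s_\ell B^{-J/2}\le s_{\ell-1}/(KB^4)\le n_{\ell-1}.
\]
The input $A_c$ contains one block from each cell that supplies $v$. So (i) gives $N(A_c)\ge(M-n_{\ell-1})/2-\varepsilon\ge M/4$.

Let $u\preceq v$ be at distance $j\ge0$. By (i), each input of $u$ has at most $\rho^{-j}(2M+\varepsilon)$ pulls of arm $1$. For $j=0$ this gives $N(A_c)\le3M$. For $j\ge1$, the spine block of $u$ has at most $\rho^{-j}(2M+\varepsilon)/w$ such pulls, and hence
\[
N(D_u)\le3g\rho^{-j}M .
\]
Summing over $u\prec v$ gives $N(O_v)\le M$.

Suppose $M<n_\ell$. Then $N(D_u)/\nu\le3gw$, so the logarithmic term in (ii) is at most $\Lambda\le z$. By the choice of $\rho$,
\[
X_1(D_u)^2\le z\,(\nu+N(D_u))\le4g\Lambda(4/\rho)^jM\le16^{-j}M .
\]
Likewise, (iii) and \eqref{eq:sizes} give $\|X(D_u)\|^2\le\Lambda(4/B)^jws_\ell\le16^{-j}ws_\ell$. The last two claims follow because $\sum_{j\ge1}(j+1)4^{-j}<1$.
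\end{proof}

\begin{lemma}\label{lem:step}
Suppose $v$ is ready, at level $\ell$, and $M=M_v<n_\ell$. Given the earlier stages, the spines of $v$ pull arm $1$ at least $4M$ times with probability at least $1-e^{-\Lambda}$.
\end{lemma}

\begin{proof}
Fix a group $c$ of $v$. The arms in $A_c$ are already exposed, and the rewards are fresh. Apply Lemma~\ref{lem:tape}(b), Lemma~\ref{lem:mix} and \eqref{eq:sizes}. With probability at least $p-2e^{-\Lambda}\ge p/2$, we have $X_1(A_c)\ge11C\sqrt M$ and $\|X(A_c)\|\le\sqrt{ws_\ell}$. In this case Lemma~\ref{lem:ready} gives
\[
N(V_c)\le4M,\qquad X_1(V_c)\ge5C\sqrt{4M},\qquad\|X(V_c)\|\le2\sqrt{ws_\ell}.
\]
Given the seating, the spine of $c$ is a path of length $s_\ell$ from $V_c$. We apply Lemma~\ref{lem:path} with $4M$ in place of $M$. Since $H(4M)\le4s_\ell/B^4$, the length it requires is at most $64s_\ell B^{-1/2}+180C^2s_\ell B^{-4}\le s_\ell$. So each spine has at least $4M$ pulls of arm $1$ with probability at least $p/4$, independently across groups. Finally, $(1-p/4)^g\le e^{-\Lambda}$.
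\end{proof}

Let $E_{v,v}$ be the union of three events:
\begin{itemize}
\item \eqref{eq:yield} fails for the spine block of $v$, with $z=\Lambda$;
\item $v$ is ready, $M_v<n_\ell$, and its spines pull arm $1$ fewer than $4M_v$ times;
\item $v$ is at level $0$, and its spines pull arm $1$ fewer than $4n_0$ times.
\end{itemize}
A spine at level $0$ consists of $B^{10}3^\lambda$ independent paths of length $\lambda$. By Lemma~\ref{lem:seed} and the Chernoff bound, the third event has probability at most $\exp(-B^{10}/8)$. So $E_{v,v}$ has conditional probability at most $4e^{-\Lambda}\le e^{-\Lambda/2}$.

We check the remaining hypothesis of Lemma~\ref{lem:perc}. Let $v$ be a non-faulty cell at level $\ell$. If $\ell=0$, then $4n_0\le2F_v+2\Lambda$, so $\Phi_v\ge n_0$ and $v$ is good. If $v$ has a good child, then it is ready, and $N(D_v)\ge M_v/4\ge n_{\ell-1}$. In case $M_v\ge n_\ell$ we are done. Otherwise $4M_v\le2F_v+2\Lambda$, so $F_v\ge M_v$ and $\Phi_v\ge wn_{\ell-1}\ge n_\ell$. Thus Lemma~\ref{lem:perc} applies.

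For $2\le j\le\ell$, an agent at level $\ell$ sees the records of $j$ consecutive cells at level $\ell-j+1$. If one of them is good, then $N_{t,1}\ge n_{\ell-j}$. So \eqref{eq:tail} holds with $k=L_0$ for the occupant of any seat at level $\ell>L_0$; the case $j=1$ is trivial.

\subsection{Finishing the proof}

A row of a cell that supplies at most $i$ levels has at most $1+gw\sum_{j=1}^i(j+1)\rho^j\le B^4(2\rho)^i$ seats. We have $(2\rho)^J\le B^{O(1)}K^{\delta_B}$, with $\delta_B\le\frac12$. Also $L_0=O(K)$, and both $s_{L_0}$ and $(2\rho)^{L_0}$ are at most $B^{O(1)}2^{O(K)}$. Since $L=O(\log T)$, levels $0,\dots,L_0$ contain $B^{O(1)}2^{O(K)}\log T$ agents. We may assume $L>L_0$, so that $s_L\le BT$.

A row at level $\ell>L_0$ has at most $R_\ell:=B^4(2\rho)^{\min(L-\ell,J)}$ seats. All seats in a row have the same expected regret. So it suffices to bound the regret of the spine agents, weighted by $R_\ell$. By Lemma~\ref{lem:under}, one spine at level $\ell$ has
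\[
\sum_t\E[\un_t]\le s_\ell\,w^{-6(\ell-L_0-1)}+B^{O(1)}e_\ell,\qquad\text{where }e_\ell=s_\ell\psi(n_\ell).
\]
The first term decays geometrically in $\ell$, and its weighted total is $B^{O(1)}2^{O(K)}\log T$. We bound the remaining regret in two ways.

\xhdr{Worst-case bound.}
By \eqref{eq:targets}, $e_\ell\le B^2\sqrt{Ks_\ell}$. By Lemma~\ref{lem:over}, each spine has $\sum_t\E[\ov_t]=O(\sqrt{Ks_\ell})$. Level $L-i$ has $g(i+1)$ spines. Since $2\rho\le B^{1/4}$, the total is at most
\[
B^{O(1)}\sum_{i\ge0}(i+1)(2\rho)^i\sqrt{Ks_LB^{-i}}\le B^{O(1)}\sqrt{KT}.
\]

\xhdr{Gap-dependent bound.}
Here we use $R_\ell\le B^{O(1)}K^{\delta_B}$. For fixed $x$ and $i$, the spines of the $i$-th groups of the cells $(1,x),(2,x),\dots$ together form a chain. So $g(L+1)$ chains cover all spine agents above level $0$. By Lemma~\ref{lem:over}, the weighted sum of $\E[\ov_t]$ is at most $B^{O(1)}K^{\delta_B}G\log T$.

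It remains to sum the $e_\ell$. If $n_\ell=wn_{\ell-1}$, then $e_\ell\le Bw^{-1/2}e_{\ell-1}\le e_{\ell-1}/2$. Otherwise $s_\ell=B^4H(n_\ell)$. In both cases,
\[
e_\ell\le e_{\ell-1}/2+B^4H(n_\ell)\psi(n_\ell)\qquad(\ell\ge1).
\]
By \eqref{eq:sum}, $\sum_{\ell\le L}e_\ell\le2s_0+O(B^4G)$. Each level has at most $g(L+1)$ spines. So these terms contribute at most $B^{O(1)}(K^{\delta_B}G+2^{O(K)})\log T$. \qed

\section{The lower bound (Theorem~\ref{thm:lb})}\label{app:lb}

It suffices to prove the bound for each fixed order. Let $b_1,\dots,b_T$ be independent fair bits, and let $r_t=b_t$ whenever $a_t\ne1$. Suppose that agent $t$ pulls arm $1$ and nobody in $S_t$ does. Then every other arm appears in $S_t$ with average reward at most $\frac13$. So the following event occurs:
\[
E_t=\Big\{|S_t|\ge K-1\ \text{ and }\ \sum_{s\in S_t}b_s\le|S_t|/3\Big\}.
\]
Let $\pi_t=\Pr[E_t]$. Hoeffding's inequality gives $\pi_t\le e^{-|S_t|/18}$. Also $\pi_t=0$ if $|S_t|<K-1$. Hence $\pi_t\le e^{-(K-1)/18}\le1/144$ for all $t$.

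Harris's inequality states that increasing events of independent bits are positively correlated. The complements of the $E_t$ are increasing. So for every closed set $V$,
\begin{equation}\label{eq:harris}
\Pr[\text{nobody in $V$ pulls arm $1$}]\ge\prod_{t\in V}(1-\pi_t)\ge\exp\Big(-2\sum_{t\in V}\pi_t\Big).
\end{equation}
Let $\Sigma=\sum_t\pi_t$, and let $R=6\,\reg(T)$ be the expected number of pulls of suboptimal arms. Taking $V$ to be the set of all agents gives $R\ge Te^{-2\Sigma}$.

Now take $V=S_t\cup\{t\}$, where $|S_t|\ge K-1$. Then \eqref{eq:harris} gives
\[
\Pr[a_t\ne1]\ge e^{-(|S_t|+1)/72}\ge e^{-|S_t|/36}\ge e^{|S_t|/36}\pi_t\ge\kappa\pi_t .
\]
Summing over such $t$ gives $R\ge\kappa\Sigma$.

Let $y=\ln(1+T/\kappa)$. If $\Sigma\ge y/4$, then $R\ge\kappa y/4$. Otherwise $R\ge Te^{-y/2}=2\kappa\sinh(y/2)\ge\kappa y$. In both cases $\reg(T)\ge\kappa y/24$. \qed

\end{document}
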